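\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sol}{\mathcal S ol}
\newcommand{\DD}{\mathrm D}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}

\title[On pre-moduli spaces of Ricci solitons]
{On the analyticity of pre-moduli spaces\\ of Ricci solitons}
\author{Claude}
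\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Podest\`a and Spiro that the pre-moduli space at a compact shrinking Ricci soliton is a real analytic subset of a finite dimensional manifold, whose tangent space consists of the essential infinitesimal solitonic deformations. The manifold is defined by the normal equations of the method of least squares, and only the second order terms of the linearised soliton equations are needed. The proof applies to every analytic slice and exhibits the pre-moduli space as the zero set of one analytic function.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{normalised Ricci soliton} on a compact $n$-manifold $M$ is a pair $(g,f)$, formed by a smooth metric and a smooth function, such that
\[
\Ric_g+\DD^g df=g\ ,\qquad \int_M e^{-f}\mu_g=(2\pi)^{\frac n2}\ .
\]
Among the pairs that satisfy the integral condition, the solitons are the zeros of the Euler--Lagrange operator $\bS$ of Perelman's entropy. To study them up to diffeomorphisms, Podest\`a and Spiro \cite{PS} confine the metric to a slice through $g$, tangent to the kernel of the twisted divergence $\delta_f$, and call the resulting set of solitons the \emph{pre-moduli space}. Their main theorem (\cite{PS}, Thm.~3.4), modelled on that of Koiso for Einstein metrics (\cite{Ko}, Thm.~3.1), says that \emph{near $(g,f)$ the pre-moduli space is a real analytic subset of a finite dimensional real analytic manifold, whose tangent space at $(g,f)$ is the space of essential infinitesimal solitonic deformations}. It is used, for instance, in Kr\"oncke's proof of the rigidity of $\mathbb CP^{2m}$ (\cite{Kr2}).

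\smallskip
The difficulty is that $\bS$ is not elliptic, and that its restriction to the slice is not a differential operator between full spaces of sections. The proof in \cite{PS} deals with this by locating the image of the restricted differential, up to finite codimension. It uses the exact linearisation of $\bS$, a weighted Bianchi identity, an auxiliary elliptic operator on $1$-forms and a splitting of the symmetric tensors. An eigenvalue estimate from \cite{CZ} enters in the treatment of the kernel. Another route to a finite dimensional reduction (see \cite{SW,Kr1} and \cite{LZ}, \S2) first eliminates $f$, by proving that the minimiser of the entropy is unique and analytic in the metric. One then shows that the linearisation of the resulting non-local operator is self-adjoint and preserves $\ker\delta_f$.

\smallskip
Our purpose is to show that one need not know where the differential maps $\ker\delta_f$. Along the slice, and up to a compact operator, the differential $L$ of $\bS$ is the restriction of an invertible triangular operator. An invertible operator is bounded below on \emph{every} subspace, and so $L^*L$ is Fredholm. The equation
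\[
L^*\,\bS=0
\]
then defines the required manifold, and $\|\bS\|^2=0$ defines the pre-moduli space in it. None of the ingredients listed in the previous paragraph is used.

\smallskip
The tools that remain are classical. The reduction is of Lyapunov--Schmidt type, as in \cite{Ko,PS}, with $L^*$ in place of the projection onto the image of $L$. The use of a lower bound modulo a compact operator is the idea of Peetre's lemma (\cite{Pe}). That a divergence condition restores the ellipticity of the Ricci operator goes back to Berger and Ebin \cite{BE} and to DeTurck \cite{DT}. The change of unknown that makes the system triangular is taken from \cite{PS}. What we add is the observation that this triangular form, known only to leading order, already implies the theorem.

\smallskip
In \S2 we recall the definitions and check that the maps involved are analytic. The theorem is proved in \S3. In \S4 we verify that, for a small slice, the local description covers the whole pre-moduli space and all its points are smooth.

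\smallskip
\noindent{\it Notation.}\par
The manifold $M$ is compact, connected and without boundary, and $s\geq[\frac n2]+3$ is an integer. We write $H^r$ for the Sobolev spaces of order $r$, $\cM^s$ for the set of $H^s$ metrics, and
\[
E^r:=H^r(S^2T^*M)\times H^r(M)\ .
\]
The Levi-Civita connection, scalar curvature and volume measure of a metric are $\DD$, $\scal$ and $\mu$. Our signs are $\Delta=\Tr\DD^2$ and $\delta h=\sum_i(\DD_{e_i}h)(e_i,\cdot)$, with $(e_i)$ orthonormal. We use the following textbook facts.
\begin{itemize}
\item[(A)] Multiplication is continuous in $H^r$ for $r>\frac n2$, in particular for $r=s-2$. The inclusions $H^{r+1}\subset H^r$ are compact, and $H^s\subset\cC^{2,1/4}$ continuously.
\item[(B)] For a smooth metric and $r\geq2$, the operator $1-\Delta:H^r\to H^{r-2}$ is an isomorphism, both on functions and on symmetric $2$-tensors.
\item[(C)] The sum of an invertible and a compact operator has finite dimensional kernel and closed image.
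\item[(D)] The Inverse Function Theorem holds for real analytic maps of Hilbert spaces (see e.g.\ \cite{Wh}). Hence, near a point where the differential of such a map is surjective, the level set is a real analytic submanifold, tangent to the kernel of the differential.
\end{itemize}

\section{Ricci solitons and analytic slices}

\subsection{The soliton operator and the twisted slices}\hfill\par
For $(g,f)\in\cM^s\times H^s(M)$, put
\begin{align*}
m(g,f)&=(2\pi)^{-\frac n2}\int_M e^{-f}\mu_g\ ,\\
W(g,f)&=(2\pi)^{-\frac n2}\int_M\left(\tfrac12|\nabla f|_g^2+\tfrac12\scal_g+f-n\right)e^{-f}\mu_g\ ,
\end{align*}
and define $\bS=(\bS_1,\bS_2):\cM^s\times H^s(M)\to E^{s-2}$ by
\begin{align*}
\bS_1(g,f)&=\Ric_g+\DD^gdf-g\ ,\\
\bS_2(g,f)&=\Delta_gf-\tfrac12|\nabla f|_g^2+\tfrac12\scal_g+f-n-W(g,f)\ .
\end{align*}
As in \cite{PS}, let $\cP^s=m^{-1}(1)$ and $\Sol^s=\cP^s\cap\bS^{-1}(0)$. It is classical that $\bS_2$ vanishes at every normalised Ricci soliton (see e.g.\ \cite{ELM}). Thus the set $\Sol$ of normalised Ricci solitons is the set of smooth elements of $\Sol^s$.

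\smallskip
From now on $(g,f)\in\Sol$ is fixed, and operators without subscripts refer to $g$. The \emph{twisted divergence} is $\delta_fh=\delta h-h(\nabla f,\cdot)$, and $\ker\delta_f$ denotes its kernel in $H^s(S^2T^*M)$, which is a closed subspace. The \emph{$f$-twisted slices} of \cite{PS} are the sets
\[
\cS^s_f=\exp_g(\mathcal O)\ ,
\]
where $\mathcal O$ is a small open neighbourhood of $0$ in $\ker\delta_f$, invariant under the isometries of $g$, and $\exp$ is the exponential map of the $L^2$ metric on $\cM^s$ (\cite{Eb}). The geodesics $\gamma(t)$ of this metric are obtained by solving, at each point of $M$ separately, the matrix equation
\begin{equation}\label{geod}
\ddot\gamma=\dot\gamma\gamma^{-1}\dot\gamma
+\tfrac14\Tr\big((\gamma^{-1}\dot\gamma)^2\big)\,\gamma
-\tfrac12\Tr(\gamma^{-1}\dot\gamma)\,\dot\gamma
\end{equation}
(\cite{GM}, 2.4 and 3.1). We do not use the Slice Theorem itself.

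\begin{lemma}\label{analytic}
The maps $m$, $W$ and $\bS$ are real analytic near $(g,f)$. The map $\exp_g$ is real analytic near $0\in H^s(S^2T^*M)$, and its differential at $0$ is the identity.
\end{lemma}

\begin{proof}
By a partition of unity, we may work with components in finitely many smooth local $g$-orthonormal frames. By (A), substituting small $H^s$ functions into a convergent power series is a real analytic operation with values in $H^s$.

For $(g',f')$ near $(g,f)$, the quantities $(g')^{-1}$, $\mu_{g'}/\mu_g$ and $e^{f-f'}$ are convergent power series in the components of $(g'-g,f'-f)$. The expressions $\bS_1$ and $\bS_2+W$, and the integrands of $m$ and $W$, are polynomials with smooth coefficients in these quantities and in the derivatives of $(g',f')$ of order at most two. By (A) they are analytic with values in $H^{s-2}$. Since integration is bounded and linear, the first claim follows.

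The right hand side of \eqref{geod} is analytic, and quadratic in $\dot\gamma$. So, if $\gamma(0)=I$ and $\dot\gamma(0)=h$ is a small symmetric matrix, $\gamma(1)$ is a convergent power series $I+h+O(|h|^2)$. The map $\exp_g$ is substitution into this series.
\end{proof}

\subsection{Pre-moduli spaces and essential deformations}\hfill\par
We call \emph{analytic slice} any real analytic submanifold $\cS\subset\cM^s$ through $g$ with $T_g\cS=\ker\delta_f$. By Lemma \ref{analytic} and (D), the $f$-twisted slices are analytic slices. So is the affine slice $(g+\ker\delta_f)\cap\cM^s$.

Given an analytic slice $\cS$, let
\[
\cN:=(\cS\times H^s(M))\cap\cP^s\ .
\]
Since $dm_{(g,f)}(0,1)=-1$, it follows from (D) that, near $(g,f)$, the set $\cN$ is a real analytic Hilbert manifold. Its tangent space at $(g,f)$ is
\[
V=\Big\{\,(h,a)\in E^s\ \Big|\ \delta_fh=0\ ,\ \int_M\big(\tfrac12\Tr h-a\big)e^{-f}\mu=0\,\Big\}\ .
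\]

\begin{definition}[\cite{PS}]
The \emph{solitonic pre-moduli space} is the zero set $\cA_{(g,f)}$ of $\bS$ in $\cN$. The space $Z_{(g,f)}$ of \emph{essential infinitesimal solitonic deformations} consists of the smooth pairs $(h,a)\in V$ with $d\bS_{(g,f)}(h,a)=0$.
\end{definition}

\section{The pre-moduli space is the zero set of one analytic function\\ on a finite dimensional manifold}

The first lemma contains all that we need to know about the linearised equations. For a pair $(h,a)$ and a $1$-form $\omega$, set $u:=\frac12\Tr h-a$ and
\[
T(h,a):=\big(\tfrac12(1-\Delta)h-\DD du\ ,\ (1-\Delta)u\big)\ ,\qquad
B(\omega):=\tfrac12\big(\cL_{\omega^\sharp}g\ ,\ \delta\omega\big)\ .
\]

\begin{lemma}\label{linear}
For every $r\geq s$, the operator $T:E^r\to E^{r-2}$ is an isomorphism, and
\begin{equation}\label{dS}
d\bS_{(g,f)}(h,a)=T(h,a)+B(\delta_fh)+C(h,a)\ ,
\end{equation}
where $C$ is bounded from $E^r$ to $E^{r-1}$.
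\end{lemma}

\begin{proof}
By (B), the equation $T(h,a)=(k,v)$ has the unique solution
\[
u=(1-\Delta)^{-1}v\ ,\qquad h=2(1-\Delta)^{-1}(k+\DD du)\ ,\qquad a=\tfrac12\Tr h-u\ ,
\]
which depends continuously on $(k,v)$.

Let a prime denote the first variation in the direction $(h,a)$, and let $\equiv$ denote equality up to a differential operator in $(h,a)$ of order at most one, with smooth coefficients. The standard variation formulas (\cite{Be}, Thm.~1.174) give
\begin{gather*}
\Ric'\equiv-\tfrac12\Delta h-\tfrac12\DD d\Tr h+\tfrac12\cL_{(\delta h)^\sharp}g\ ,\qquad
\scal'\equiv-\Delta\Tr h+\delta\delta h\ ,\\
(\DD df)'\equiv\DD da\ ,\qquad(\Delta f)'\equiv\Delta a\ ,\qquad(|\nabla f|^2)'\equiv0\ .
\end{gather*}
Adding up,
\[
(\bS_1,\bS_2+W)'\equiv\big(-\tfrac12\Delta h-\DD du\ ,\ -\Delta u\big)+B(\delta h)
\equiv T(h,a)+B(\delta_fh)\ ,
\]
where the last step holds because $\delta-\delta_f$ has order zero. So $C$ is the sum of a first order operator and of $(0,-dW_{(g,f)})$. The latter is bounded on $E^s$ and takes its values in the constants. Both summands are therefore bounded from $E^r$ to $E^{r-1}$.
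\end{proof}

The second lemma involves no geometry. In it, $L^*$ is the Hilbert space adjoint of the bounded operator $L$, not a formal adjoint.

\begin{lemma}\label{squares}
Let $\Phi:N\to F$ be a real analytic map from a real analytic Hilbert manifold to a Hilbert space, with $\Phi(p)=0$, and fix a Hilbert inner product on $T_pN$. Suppose that $L:=d\Phi_p$ is a sum $T+C$ of bounded operators, where $C$ is compact and $\|Tx\|\geq c\|x\|$ for all $x\in T_pN$ and some $c>0$. Then $K:=\ker L$ is finite dimensional and, for some open neighbourhood $\cU$ of $p$,
\[
\cZ:=\{\,q\in\cU\ |\ L^*\Phi(q)=0\,\}
\]
is a finite dimensional real analytic submanifold with $T_p\cZ=K$.
\end{lemma}

\begin{proof}
The operator $T^*T\geq c^2$ is invertible, and $L^*L-T^*T$ is compact. By (C), $L^*L$ has finite dimensional kernel and closed image. Its kernel is $K$, because $\langle L^*Lx,x\rangle=\|Lx\|^2$. Being self-adjoint, it then has image $K^\perp$.

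Now $L^*(F)\subset K^\perp$, so $L^*\Phi$ is a real analytic map from $N$ to $K^\perp$. Its differential at $p$ is $L^*L$, which is onto $K^\perp$ and has kernel $K$. The claim follows from (D).
\end{proof}

We can now prove the theorem of Podest\`a and Spiro.

\begin{theorem}\label{main}
Let $(g,f)$ be a normalised Ricci soliton and $s\geq[\frac n2]+3$. Let $\cS\subset\cM^s$ be an $f$-twisted slice at $g$, or any other analytic slice. There are an open neighbourhood $\cU$ of $(g,f)$ in $(\cS\times H^s(M))\cap\cP^s$ and a finite dimensional real analytic submanifold $\cZ\subset\cU$ such that
\begin{itemize}
\item[i)] $T_{(g,f)}\cZ=Z_{(g,f)}$; in particular, $Z_{(g,f)}$ is finite dimensional;
\item[ii)] $\cA_{(g,f)}\cap\cU$ is contained in $\cZ$ and is the zero set of a real analytic function $\cZ\to\mathbb R$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Phi$ be the restriction of $\bS$ to a small neighbourhood of $(g,f)$ in $\cN$. It is real analytic by Lemma \ref{analytic}. Since $\delta_fh=0$ on $V$, formula \eqref{dS} shows that its differential at $(g,f)$ is
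\[
L=T|_V+C|_V:V\longrightarrow E^{s-2}\ .
\]
The first summand is the restriction of an isomorphism, so it is bounded below. The second factors through $E^{s-1}$, so it is compact by (A). Lemma \ref{squares} provides $\cU$ and $\cZ=\{q\in\cU\,|\,L^*\bS(q)=0\}$, with $T_{(g,f)}\cZ=\ker L$.

If $x\in\ker L$, then $x=-T^{-1}Cx$. As $T^{-1}C$ maps $E^r$ into $E^{r+1}$ for every $r\geq s$, the pair $x$ is smooth. Hence $\ker L=Z_{(g,f)}$, which is (i).

Every zero of $\bS$ in $\cU$ is a zero of $L^*\bS$. Therefore
\[
\cA_{(g,f)}\cap\cU=\big\{\,q\in\cZ\ \big|\ \|\bS(q)\|^2_{E^{s-2}}=0\,\big\}\ .
\]
The square of a Hilbert norm is a continuous quadratic form, so this function is real analytic on $\cZ$. This is (ii).
\end{proof}

\section{Two further properties of the pre-moduli space}

In \cite{PS}, assertion (ii) is written with $\cA_{(g,f)}$ in place of $\cA_{(g,f)}\cap\cU$, and the pre-moduli space is regarded as a subset both of $\Sol^s$ and of $\Sol$. For completeness, we justify both conventions for small twisted slices. First, the potential of a soliton is controlled by its metric.

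\begin{proposition}\label{potential}
If $(g_j,f_j)\in\Sol^s$ and $g_j\to g$ in $H^s$, then $f_j\to f$ in $H^s$.
\end{proposition}

\begin{proof}
Write $f_j=f+w_j+c_j$, with $c_j$ constant and $\int_Mw_j\,\mu=0$. Taking the trace of the equation $\bS_1=0$ at $(g_j,f_j)$ and at $(g,f)$, we get
\[
\Delta_{g_j}w_j=n-\scal_{g_j}-\Delta_{g_j}f\ \longrightarrow\ n-\scal_g-\Delta f=0
\qquad\text{in }H^{s-2}\ .
\]
Since $M$ is connected, $\Delta:H^s\to H^{s-2}$ is bounded below on functions of mean zero. By (A), $\Delta_{g_j}\to\Delta$ in operator norm. Hence $w_j\to0$ in $H^s$. Finally, $m(g_j,f_j)=1$ gives $e^{c_j}=m(g_j,f+w_j)\to1$.
\end{proof}

For the second point we use interior elliptic regularity in the following form (\cite{Mo}, \S6.8; see also \cite{Be}, Appendix). Let $G(x,y,\partial y,\partial^2y)=0$ be a system with $G$ smooth and as many equations as unknowns. A solution of class $\cC^{2,\alpha}$, $0<\alpha<1$, is smooth if the linearisation at that solution has invertible principal symbol at every non-zero covector.

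\begin{proposition}\label{smooth}
If $\cS$ is an $f$-twisted slice, the elements of $\cA_{(g,f)}$ that are close enough to $(g,f)$ are smooth.
\end{proposition}

\begin{proof}
Such an element is $(\exp_gh,f+a)$, where $\delta_fh=0$ and $(h,a)$ is small in $E^s$, hence in $\cC^{2,1/4}$. So $(h,a)$ solves
\[
\bS(\exp_gh,f+a)-B(\delta_fh)=0\ .
\]
Regard the value of $W$ here as a given constant. As $\exp_g$ acts pointwise, this is a second order system of the above kind. By the computation in Lemma \ref{linear}, its linearisation at $(0,0)$ has the same principal symbol as $T$, namely
\[
(h,a)\longmapsto\big(\tfrac12|\xi|^2h+u\,\xi\otimes\xi\ ,\ |\xi|^2u\big)\ ,\qquad u=\tfrac12\Tr h-a\ .
\]
This is invertible for $\xi\neq0$. Since the unit cosphere bundle is compact, the symbol stays invertible at every $\cC^2$-small pair. Thus $(h,a)$ is smooth, and so is $(\exp_gh,f+a)$.
\end{proof}

Now let $\cS$ be an $f$-twisted slice, and let $\cV\subset\cM^s$ be a small open ball around $g$ for the $H^s$ norm defined by $g$. Replace $\cS$ by the smaller twisted slice $\cS\cap\cV$, and intersect $\cU$ and $\cZ$ with $\cV\times H^s(M)$. By Propositions \ref{potential} and \ref{smooth}, the pre-moduli space then lies in $\cU$ and consists of smooth pairs. Theorem \ref{main} therefore says that \emph{the whole set
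\[
\cA_{(g,f)}=\Sol^s\cap(\cS\times H^s(M))=\Sol\cap(\cS\times H^s(M))
\]
is a real analytic subset of $\cZ$}, which is the form of the statement given in \cite{PS}.

\begin{thebibliography}{ELM}

\bibitem[BE]{BE} M. Berger and D. Ebin, \emph{Some decompositions of the space of symmetric tensors on a Riemannian manifold}, J. Differential Geom. \textbf{3} (1969), 379--392.

\bibitem[Be]{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[CZ]{CZ} H.-D. Cao and M. Zhu, \emph{On second variation of Perelman's Ricci shrinker entropy}, Math. Ann. \textbf{353} (2012), 747--763.

\bibitem[DT]{DT} D. DeTurck, \emph{Existence of metrics with prescribed Ricci curvature: local theory}, Invent. Math. \textbf{65} (1981), 179--207.

\bibitem[Eb]{Eb} D. G. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. \textbf{15}, Amer. Math. Soc., 1970, 11--40.

\bibitem[ELM]{ELM} M. Eminenti, G. La Nave and C. Mantegazza, \emph{Ricci solitons: the equation point of view}, Manuscripta Math. \textbf{127} (2008), 345--367.

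\bibitem[GM]{GM} O. Gil-Medrano and P. W. Michor, \emph{The Riemannian manifold of all Riemannian metrics}, Quart. J. Math. Oxford \textbf{42} (1991), 183--202.

\bibitem[Ko]{Ko} N. Koiso, \emph{Einstein metrics and complex structures}, Invent. Math. \textbf{73} (1983), 71--106.

\bibitem[Kr1]{Kr1} K. Kr\"oncke, \emph{Stability and instability of Ricci solitons}, Calc. Var. Partial Differential Equations \textbf{53} (2015), 265--287.

\bibitem[Kr2]{Kr2} K. Kr\"oncke, \emph{Rigidity and infinitesimal deformability of Ricci solitons}, J. Geom. Anal. \textbf{26} (2016), 1795--1807.

\bibitem[LZ]{LZ} Y. Li and W. Zhang, \emph{On the rigidity of Ricci shrinkers}, arXiv:2305.06143.

\bibitem[Mo]{Mo} C. B. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem[Pe]{Pe} J. Peetre, \emph{Another approach to elliptic boundary problems}, Comm. Pure Appl. Math. \textbf{14} (1961), 711--731.

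\bibitem[PS]{PS} F. Podest\`a and A. Spiro, \emph{On moduli spaces of Ricci solitons}, J. Geom. Anal. \textbf{25} (2015), 1157--1174; arXiv:1302.4307.

\bibitem[SW]{SW} S. Sun and Y. Wang, \emph{On the K\"ahler--Ricci flow near a K\"ahler--Einstein metric}, J. Reine Angew. Math. \textbf{699} (2015), 143--158.

\bibitem[Wh]{Wh} E. F. Whittlesey, \emph{Analytic functions in Banach spaces}, Proc. Amer. Math. Soc. \textbf{16} (1965), 1077--1083.

\end{thebibliography}

\end{document}
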